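# A short proof of the Lazar–Wachs theorem on the homogenized Linial arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazar and Wachs expressed the Möbius function and characteristic polynomial of the homogenized Linial arrangement in terms of D-permutations. They derived two generating functions and showed that the values at 0 and −1 are, up to sign, Genocchi and median Genocchi numbers. We give a short, self-contained proof of these results. The Möbius function formula, for every interval $[\hat0,\pi]$ and every Ferrers graph, follows from multiplication by one fixed transposition. Both generating functions follow from colouring the vertices in increasing order. The same transposition argument proves the even-odd drop conjecture of Lazar and Wachs, a theorem of Lin and Yan.

## 1. The theorem and what is new

The *homogenized Linial arrangement* $\mathcal H_{2n-1}$ consists of the hyperplanes
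$$x_i-x_j=y_i\qquad(1\le i<j\le n+1)$$
in $\mathbb R^{2n+1}$. Let $L_n$ be its intersection lattice, with Möbius function $\mu$ and characteristic polynomial
$$\chi_n(t)=\sum_{X\in L_n}\mu(\hat0,X)\,t^{\operatorname{rk}L_n-\operatorname{rk}X}.$$

Let $V$ be a finite set of positive integers. The graph $\Gamma_V$ on $V$ joins each odd element to every larger even element. Every Ferrers graph has this form [La]. The *bond lattice* $\Pi(V)$ consists of the partitions of $V$ whose blocks induce connected subgraphs of $\Gamma_V$. Here $\rho\le\pi$ means that $\rho$ refines $\pi$, and $|\pi|$ denotes the number of blocks.

A permutation $\sigma$ of $V$ is a *D-permutation* if
$$\sigma(i)\ge i\ \text{ for odd } i,\qquad \sigma(i)\le i\ \text{ for even } i.$$
Let $\mathcal D_V$ be the set of these permutations. Write $\operatorname{cyc}\sigma$ for the partition of $V$ into the cycles of $\sigma$, and $c(\sigma)$ for the number of cycles.

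We define the Genocchi numbers as in [LW]. The *Genocchi number* $g_n$ counts the D-permutations of $[2n-2]$ with no even fixed point. The *median Genocchi number* $h_n$ counts the D-permutations of $[2n+2]$ with no fixed point. Finally, put $(a)_m=a(a-1)\cdots(a-m+1)$.

**Theorem (Lazar–Wachs).**

**(A)** *For every finite $V\subset\mathbb Z_{>0}$ and every $\pi\in\Pi(V)$,*
$$\mu(\hat0,\pi)=(-1)^{|V|-|\pi|}\,\#\{\sigma\in\mathcal D_V:\operatorname{cyc}\sigma=\pi\}.$$

**(B)** *For $n\ge1$ we have $L_n\cong\Pi([2n])$ and*
$$\chi_n(t)=\sum_{\sigma\in\mathcal D_{[2n]}}(-1)^{c(\sigma)}\,t^{c(\sigma)-1}.$$

**(C)** *As formal power series in $u$,*
$$\sum_{n\ge1}\chi_n(t)\,u^n=\sum_{m\ge1}\frac{(t-1)_{m-1}\,(t-1)_m\,u^m}{\prod_{k=1}^m\bigl(1-k(t-k)u\bigr)},\tag{1}$$
$$\sum_{n\ge1}\chi_{n+1}(t)\,u^n=(t-1)\sum_{m\ge1}\frac{\bigl((t-1)_m\bigr)^2\,u^m}{\prod_{k=1}^m\bigl(1-k(t-k)u\bigr)}.\tag{2}$$

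**(D)** *For $n\ge1$ we have $\chi_n(-1)=-h_n$ and $\mu_{L_n}(\hat0,\hat1)=\chi_n(0)=-g_n$.*

These are Theorems 3.2, 4.9, 5.5 and 5.7 and equations (1.5) and (1.7)–(1.9) of [LW]. The sign in (A) is printed there as $(-1)^{|\pi|}$, which is correct when $|V|$ is even. By Zaslavsky's theorem [Z], $\mathcal H_{2n-1}$ has $-\chi_n(-1)$ regions. Thus (D) includes Hetyei's earlier theorem [H] that it has $h_n$ regions.

### Previous proofs

Lazar and Wachs prove (A) and (B) in three stages. They apply Whitney's broken circuit theorem, identify the resulting forests as "increasing-decreasing" forests, and construct a recursive bijection from these to D-permutations through plane trees and postorder words.

For (C) they map D-permutations to surjective staircases, using a bijection of Dumont and Randrianarivony. They then specialize a six-parameter generating function of Randrianarivony and Zeng. For (D) they use enumerations by Dumont and by Randrianarivony.

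Later extensions use the same methods. Lazar [La] extends (1) by developing generalized surjective staircases. Poddar, Sawant and Shankar [PSS] extend (A) using broken circuits and a bijection from forests to permutations. There are also continued fractions for D-permutations and related classes [PZ, DS], and bijective labellings of the regions [YFFL]. The argument of [LW] is the simplest previous proof of the full theorem that I know.

### What is new

The contribution is the proof. Its main new step, in Section 2, checks the defining recursion of the Möbius function directly by multiplying by a fixed transposition. This replaces the broken circuits, the forests and the recursive bijection.

Section 4 proves (C) independently of (A), with no surjective staircases and no imported generating function. The statistic used there is Hetyei's. In his finite field count [H, §4], he tracks the number of distinct values of $x_i-y_i$ and obtains a recurrence. We observe that (1) and (2) can both be read off directly from this statistic.

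Section 3 is the identification of lattices from [LW], written as a substitution. Section 5 derives (D) from the definitions by two elementary bijections. I claim no novelty for these two sections. The proof uses no outside result beyond Möbius inversion.

## 2. Proof of (A)

We need one observation.

> **(∗)** A subset of $V$ with odd minimum and even maximum is connected in $\Gamma_V$.

Indeed, its even elements are adjacent to its minimum, and its odd elements, including the minimum, are adjacent to its maximum.

In a nontrivial cycle of a D-permutation, the minimum moves up and so is odd, while the maximum moves down and so is even. Hence $\operatorname{cyc}\sigma\in\Pi(V)$ for every $\sigma\in\mathcal D_V$.

Since $\operatorname{sgn}\sigma=(-1)^{|V|-c(\sigma)}$, the right side of (A) equals
$$f(\pi)=\sum_{\sigma\in\mathcal D_V:\ \operatorname{cyc}\sigma=\pi}\operatorname{sgn}\sigma .$$
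Clearly $f(\hat0)=1$. Let $\mathcal D(\pi)$ be the set of D-permutations that map each block of $\pi$ to itself. Then
$$\sum_{\rho\in\Pi(V),\ \rho\le\pi}f(\rho)=\sum_{\sigma\in\mathcal D(\pi)}\operatorname{sgn}\sigma .\tag{3}$$
By the definition of the Möbius function, it suffices to show that (3) vanishes for $\pi\ne\hat0$.

Fix a nonsingleton block $B$ of $\pi$. Being connected, it contains an edge, that is, an odd element and a larger even element. So when $B$ is listed in increasing order, some odd element $a$ is immediately followed by an even element $b$. Fix such a pair. Since no element of $B$ lies between them,
$$a\ge i\iff b\ge i\quad\text{for odd } i\in B,$$
$$a\le i\iff b\le i\quad\text{for even } i\in B.$$
In other words, an element of $B$ may be sent to $a$ exactly when it may be sent to $b$.

For $\sigma\in\mathcal D(\pi)$, both $\sigma^{-1}(a)$ and $\sigma^{-1}(b)$ lie in $B$. Therefore
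$$\sigma\longmapsto(a\ b)\circ\sigma$$
maps $\mathcal D(\pi)$ to itself. It is a sign-reversing involution, so (3) vanishes. ∎

*Example.* Take $V=B=[4]$ and $(a,b)=(1,2)$. In one-line notation, the eight D-permutations cancel in the pairs
$$1234\leftrightarrow2134,\qquad1243\leftrightarrow2143,\qquad3142\leftrightarrow3241,\qquad4132\leftrightarrow4231.$$

## 3. Proof of (B)

Put
$$z_0=x_1,\qquad z_{2i-1}=x_i-y_i,\qquad z_{2i}=x_{i+1}\qquad(1\le i\le n).$$
This change of coordinates is invertible: the even-indexed $z$'s give the $x$'s, and the odd-indexed ones then give the $y$'s. The hyperplanes become $z_{2i-1}=z_{2j}$ for $1\le i\le j\le n$, one for each edge of $\Gamma_{[2n]}$.

The intersection of the hyperplanes indexed by an edge set $F$ is the subspace on which $z$ is constant on each component of the graph $([2n],F)$. This identifies $L_n$ with $\Pi([2n])$, where $\pi$ has rank $2n-|\pi|$. The graph $\Gamma_{[2n]}$ is connected by (∗), so $L_n$ has rank $2n-1$ and
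$$t\,\chi_n(t)=\sum_{\pi\in\Pi([2n])}\mu(\hat0,\pi)\,t^{|\pi|}.\tag{4}$$
Substituting (A) gives (B), because $\operatorname{cyc}\sigma\in\Pi([2n])$ for every D-permutation $\sigma$. ∎

## 4. Proof of (C)

For a positive integer $q$, the number of proper $q$-colourings of $\Gamma_{[2n]}$ is $q\chi_n(q)$. We recall the standard reason [R]. The components formed by the monochromatic edges of any colouring give a partition in $\Pi([2n])$. Exactly $q^{|\pi|}$ colourings give a partition $\ge\pi$, and the proper colourings are those that give $\hat0$. Now apply Möbius inversion and (4).

For $1\le p\le q$, let $N_n(p,q)$ count the proper colourings $[2n]\to[q]$ in which the odd vertices receive colours from $[p]$. Colour the pairs $(1,2),(3,4),\dots$ in order. Suppose that after the current pair is coloured, exactly $k$ colours have appeared on odd vertices.

- The odd vertex of the pair has no earlier neighbour. It either introduces the $k$-th of these colours, in $p-k+1$ ways, or repeats one of them, in $k$ ways.
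- The neighbours of the even vertex are exactly the earlier odd vertices. It can therefore be coloured in $q-k$ ways.

A colouring thus consists of a pair that introduces the first colour, then any number of repeating pairs, then a pair that introduces the second colour, and so on. Summing over the final number $m$ of colours on odd vertices gives
$$\sum_{n\ge1}N_n(p,q)\,u^n=\sum_{m\ge1}\ \prod_{k=1}^m\frac{(p-k+1)(q-k)\,u}{1-k(q-k)\,u}.\tag{5}$$
The numerator of the $m$-th term is $(p)_m(q-1)_m\,u^m$, which vanishes for $m>p$, as it should.

Since $q\chi_n(q)=N_n(q,q)$, taking $p=q$ and dividing by $q$ gives (1) at $t=q$.

For (2), colour $\Gamma_{[2n+2]}$ by starting with the vertex $2n+2$. Next colour $2n+1$, whose only neighbour is $2n+2$. These two choices can be made in $q(q-1)$ ways. Their only effect on $[2n]$ is to forbid one colour on all the odd vertices. Hence
$$q\chi_{n+1}(q)=q(q-1)\,N_n(q-1,q),$$
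and (5) with $p=q-1$ gives (2) at $t=q$.

In (1) and (2), each coefficient of $u^n$ is a polynomial in $t$. The two sides agree at every integer $t\ge2$, so they agree identically. ∎

## 5. Proof of (D)

By (B), $-\chi_n(-1)$ counts all D-permutations of $[2n]$, and $-\chi_n(0)$ counts those with a single cycle.

**The value at −1.** (A simple bijection between the two sets below is also given in [PSS, §6].) A D-permutation $\tau$ of $[2n+2]$ with no fixed point must have $\tau(2)=1$ and $\tau(2n+1)=2n+2$. The permutations $\tau$ with these two values correspond bijectively to the permutations $\sigma$ of $[2n]$ by
$$\tau(2i-1)=\sigma(2i-1)+1,\qquad\tau(2i+2)=\sigma(2i)+1\qquad(1\le i\le n).$$
The remaining conditions on $\tau$ are $\tau(2i-1)>2i-1$ and $\tau(2i+2)<2i+2$. They say exactly that $\sigma$ is a D-permutation. Hence $-\chi_n(-1)=h_n$.

**The value at 0.** A D-permutation of $[2n]$ with a single cycle must send $2n-1$ to $2n$. So consider all cycles
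$$\sigma=(w_1,\dots,w_{2n-2},\,2n-1,\,2n),$$
where $w$ is an ordering of $[2n-2]$. Cut $w$ after each letter that is smaller than all later letters, and read the pieces as the cycles of a permutation $\tau$ of $[2n-2]$. This is Foata's fundamental bijection [S, §1.3]. Its inverse writes each cycle with its minimum last and lists the cycles by increasing minima.

If a letter $i$ does not end a piece, then $\tau(i)=\sigma(i)$. If it does, then $\tau(i)\ge i$ and $\sigma(i)>i$. Thus
$$\sigma(i)<i\iff\tau(i)<i\qquad(1\le i\le 2n-2).$$
The cycle $\sigma$ has no fixed point and already satisfies the D-conditions at $2n-1$ and $2n$. So it is a D-permutation exactly when $\tau(i)<i$ holds for the even $i$ and for no others. By definition there are $g_n$ such $\tau$. Hence $-\chi_n(0)=g_n$. ∎

This completes the proof of the theorem.

## 6. Two further applications

**Even-odd drops.** A permutation $\sigma$ of $V$ has *only even-odd drops* if $\sigma(i)<i$ implies that $i$ is even and $\sigma(i)$ is odd. The following statement is equivalent to [LW, Conjecture 6.5]. Lin and Yan [LY] proved it bijectively. Pan and Zeng [PZ] used continued fractions to prove the resulting equidistribution of the number of cycles on $[2n]$.

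**Corollary.** *For every partition $\pi$ of $V$, the number of permutations with only even-odd drops and cycle partition $\pi$ equals the number of D-permutations with cycle partition $\pi$.*

*Proof.* We repeat Section 2 for the new class, which contains the identity. In a nontrivial cycle, a drop starts at the maximum and a drop ends at the minimum. So the maximum is even and the minimum is odd. By (∗), both counts vanish unless $\pi\in\Pi(V)$.

Let $B$ be a nonsingleton block of $\pi\in\Pi(V)$. Its minimum $a$ has a larger neighbour in $B$, so $a$ is odd and $B$ has a least even element $b$. Each of $a$ and $b$ may be sent to any element of $B$, since nothing in $B$ is below $a$ and everything in $B$ below $b$ is odd. Hence $\sigma\mapsto\sigma\circ(a\ b)$ is a sign-reversing involution on the permutations in the class that preserve each block of $\pi$.

The analogue of (3) therefore vanishes, and both counts equal $(-1)^{|V|-|\pi|}\mu(\hat0,\pi)$. ∎

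**Wider staircases.** Suppose that $V$, in increasing order, consists of $n$ groups, each made of one odd number followed by $r$ even numbers. Then $\Gamma_V$ is the Ferrers graph of shape $(nr,\dots,2r,r)$. Let $P_{n,r}$ be its chromatic polynomial. The count in Section 4 applies with $q-k$ replaced by $(q-k)^r$, and gives Lazar's formula [La, §5]:
$$\sum_{n\ge1}P_{n,r}(t)\,u^n=\sum_{m\ge1}\frac{(t)_m\bigl((t-1)_m\bigr)^r\,u^m}{\prod_{k=1}^m\bigl(1-k(t-k)^r u\bigr)}.$$
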